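\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Entropy flows and sharp functional inequalities\\ with Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{hypo}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\begin{abstract}
We prove the sharp entropy--entropy production inequality for drift-diffusion-Poisson equations with harmonic confinement, in every dimension $d\geq2$, for every mass, and for every internal energy satisfying McCann's condition. The constant is the same as without interaction, although the free energy is not displacement semiconvex. Optimal convergence rates follow, as well as sharp logarithmic Sobolev and Gagliardo-Nirenberg-Sobolev inequalities with a Coulomb term. We also show that Riesz energies of every order $0<s<1$ are convex along their own gradient flows.
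\end{abstract}

\section{Introduction}

\subsection{The ideas in brief}

An entropy method bounds a Lyapunov functional by its own dissipation. For an entropy $\int H(u)+uV$, with $H$ satisfying McCann's condition and $\nabla^2V\geq\lambda I_d$, such a bound holds with constant $1/(2\lambda)$ \cite{CJMTU,Zug}. It contains the logarithmic Sobolev inequality and the Gagliardo-Nirenberg-Sobolev (GNS) inequalities of del Pino and Dolbeault \cite{DD}. One can prove it by differentiating twice along the flow, after Bakry and \'Emery \cite{BE}, or along Wasserstein geodesics \cite{McC,CGH}. Zugmeyer \cite{Zug} points out that both proofs rest on the same hypothesis, the one that gives displacement convexity, and that this limits their applications.

This article deals with a basic model for which displacement convexity fails. If the diffusing particles are charged, as in a semiconductor, an electrolyte or a Coulomb gas, their density solves the drift-diffusion-Poisson equation
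\begin{equation}\label{eq:flow}
\partial_tu=\nabla\cdot\big(u(\nabla H'(u)+\nabla\phi_u+\lambda x)\big),\qquad-\Delta\phi_u=u\quad\text{in }\R^d.
\end{equation}
Here $\lambda>0$ and $\phi_u=w(|\cdot|)*u$, where, with $\sigma=|\mathbb S^{d-1}|$,
\[
w(r)=\frac{r^{2-d}}{(d-2)\sigma}\quad(d\geq3),\qquad w(r)=-\frac{\log r}{2\pi}\quad(d=2).
\]
Equation \eqref{eq:flow} is the gradient flow of
\[
\mc F(u)=\int H(u)+E(u)+\frac\lambda2\int|x|^2u,\qquad E(u)=\frac12\int u\phi_u.
\]
The Wasserstein Hessian of $\mc F$ is not bounded below. To see this, take two radial bumps of mass $M/2$ with disjoint supports, centered at $\pm(\ell e_1+te_2)$. For small $t$ this is a geodesic. The second derivative of $\mc F$ at $t=0$ is $\lambda M+M^2w'(2\ell)/(2\ell)$, which tends to $-\infty$ as $\ell\to0$.

The long time behavior of \eqref{eq:flow} was studied by entropy methods by Arnold, Markowich and Toscani \cite{AMT}, by Biler and Dolbeault \cite{BD}, and, for nonlinear diffusion, in \cite{BDM}. The usual approach treats $\phi_u$ as a perturbation of the confinement, and the resulting rates depend on the data. For linear diffusion, Li \cite{Li} identified the optimal asymptotic rate by linearization. Without diffusion, rates for Coulomb flows on compact manifolds were obtained under pointwise bounds on the densities \cite{BV,CCCF}. For Riesz kernels, the sharp entropy inequality was proved in dimension one, where displacement convexity holds \cite{CHSV}; see \cite{CGPS} for convergence and transport inequalities in higher dimension.

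We prove that the entropy inequality for $\mc F$ holds globally, with the unperturbed constant $1/(2\lambda)$. The idea is to rearrange $u$ in two ways at once. The diffusion terms are handled by the Schwarz rearrangement. For the Coulomb terms, we cut $u$ into thin layers that create no field inside themselves, and replace each layer by a sphere of the same capacity. The two rearrangements differ, but the isocapacitary inequality orders them, and the order is the one we need.

\subsection{Model example: radial densities}\label{se:model}

The radial case is an exercise in mass coordinates, of the kind used for the Keller-Segel system in \cite{CC}. We go through it because its last step will be reused. The \emph{radius function} of a density $f$ of mass $M$ is $m\mapsto\inf\{t:\int_{B_t}f\geq m\}$, for $0<m<M$. We write
\[
e(m,r)=-mw'(r)=\frac{m}{\sigma r^{d-1}}
\]
for the field of a charge $m$ at distance $r$.

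Let $u$ and $v$ be smooth radial densities of mass $M$, with radius functions $r$ and $z$. Assume that $u$ is decreasing, and let $p(m)\geq0$ be the value of $|\nabla H'(u)|$ at radius $r(m)$. By Newton's theorem, $E(u)=\int_0^Mmw(r)\,dm$, and the dissipation of $\mc F$ is $\int_0^M(p+e(m,r)-\lambda r)^2dm$. McCann's inequality and the convexity of $w$ give
\[
\int H(u)-\int H(v)\leq\int_0^Mp\,(z-r)\,dm,\qquad E(u)-E(v)\leq\int_0^Me(m,r)(z-r)\,dm.
\]
Adding the confinement and completing the square, we get
\[
2\lambda\big(\mc F(u)-\mc F(v)\big)\leq\int_0^M\big(p+e(m,r)-\lambda r\big)^2dm-\int_0^M\big(p+e(m,r)-\lambda z\big)^2dm,
\]
which is the desired inequality.

The general case does not reduce to this one by Schwarz rearrangement. Merging two distant uniformly charged balls into a single ball, for instance, increases the term $\int u|\nabla\phi_u|^2$ of the dissipation.

\subsection{Statement of the results}

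Let $d\geq2$. Let $H$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $H(0)=0$ and $H''>0$. As in \cite{Zug}, set $U(x)=xH'(x)-H(x)$ and $U_2(x)=xU'(x)-U(x)$. The function $U$ is increasing and $U(0^+)=0$.

\begin{hypo}\label{hp}
McCann's condition holds: $U_2+\frac1dU\geq0$.
\end{hypo}

This covers $H(x)=x\log x$, the functions $x^\alpha/(\alpha-1)$ with $1\neq\alpha\geq1-1/d$, and every convex pressure law $U$. For $M>0$, let
\[
\mc D_M=\Big\{u\in L^\infty(\R^d):\ u\geq0,\ \int u=M,\ \int|x|^2u<\infty,\ H(u)\in L^1\Big\}.
\]
The entropy production of $u\in\mc D_M$ is
\[
\mc I(u)=\int_{\{u>0\}}\frac{|\nabla U(u)+u\nabla\phi_u+\lambda ux|^2}{u}
\]
if $U(u)\in W^{1,1}_{\rm loc}$, and $+\infty$ otherwise. For smooth positive $u$, it equals $\int u|\nabla H'(u)+\nabla\phi_u+\lambda x|^2$.

\begin{thrm}\label{th:main}
Under hypothesis \ref{hp}, for all $M,\lambda>0$ and all $u,v\in\mc D_M$,
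\begin{equation}\label{eq:main}
\mc F(u)-\mc F(v)\leq\frac1{2\lambda}\,\mc I(u).
\end{equation}
If $v$ minimizes $\mc F$ on $\mc D_M$, equality holds if and only if $u$ is a translate of $v$.
\end{thrm}

The existence of a minimizer is classical for $H(x)=x\log x$ (the Poisson-Boltzmann state) and for $H(x)=x^\alpha/(\alpha-1)$ with $\alpha>1$ (the Thomas-Fermi state). It is in general not explicit.

\begin{rmrk}
Replacing $(H,\lambda)$ by $(H/\kappa,\lambda/\kappa)$ shows that \eqref{eq:main} holds, with the same constant, for the interaction $\kappa E$ and every $\kappa>0$. The constant is thus independent of mass, charge and temperature. By even reflection, the inequality also holds on a half-space, with the Neumann potential. Our proof does use that the confinement is harmonic, and the case of a general uniformly convex potential is not settled here.
\end{rmrk}

We call \emph{entropy solution} of \eqref{eq:flow} a narrowly continuous curve $u_t\in\mc D_M$ which solves the equation in the sense of distributions and satisfies $\mc F(u_{t_1})+\int_{t_0}^{t_1}\mc I(u_t)\,dt\leq\mc F(u_{t_0})$ for all $0\leq t_0\leq t_1$.

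\begin{coro}[Optimal rates]\label{co:rates}
Let $v$ minimize $\mc F$ on $\mc D_M$, let $u_t$ be an entropy solution, and set $D_0=\mc F(u_0)-\mc F(v)$. For all $t\geq0$,
\[
\mc F(u_t)-\mc F(v)\leq D_0\,e^{-2\lambda t},\qquad W_2^2(u_t,v)\leq\frac{2D_0}{\lambda}\,e^{-2\lambda t}.
\]
Both are equalities for the solutions $u_t=v(\cdot-e^{-\lambda t}x_0)$. If $H(x)=x\log x$, then also $\|u_t-v\|_1^2\leq2MD_0\,e^{-2\lambda t}$.
\end{coro}

When diffusion and repulsion scale in the same way, the confinement can be eliminated. Let $\mc F_0$ and $\mc I_0$ denote $\mc F$ and $\mc I$ with $\lambda=0$, and let $v_M$ be the minimizer of $\mc F$ for $\lambda=1$.

\begin{coro}[Logarithmic Sobolev and GNS inequalities]\label{co:gns}
Let $u\in\mc D_M$. If $d=2$ and $H(x)=x\log x$, then, with $k=2M+M^2/(4\pi)$,
\begin{equation}\label{eq:lsi}
\int u\log u+E(u)\leq\mc F_0(v_M)+\frac k2\log\left(\frac1k\int\Big(\frac{|\nabla u|^2}{u}+2u^2+u|\nabla\phi_u|^2\Big)\right).
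\end{equation}
If $d\geq3$ and $H(x)=x^\alpha/(\alpha-1)$ with $\alpha=2-2/d$, then
\begin{equation}\label{eq:gns}
\frac{\mc F_0(u)}{\mc F_0(v_M)}\leq\left(\frac{\mc I_0(u)}{\mc I_0(v_M)}\right)^{\frac{d-2}{2d-2}}.
\end{equation}
In both cases, equality holds exactly for the translates of the densities $\ell^dv_M(\ell\,\cdot)$, $\ell>0$.
\end{coro}

Our last result concerns the other half of the Bakry-\'Emery method, the sign of the second derivative. Consider the porous medium equation with fractional pressure of Caffarelli and V\'azquez \cite{CV},
\begin{equation}\label{eq:cv}
\partial_tu=\nabla\cdot(u\nabla\varphi),\qquad\varphi=(-\Delta)^{-s}u.
\end{equation}
Along regular solutions, the energy $\Lambda(t)=\frac12\int u\varphi$ satisfies $\Lambda'=-\int u|\nabla\varphi|^2$ and $\Lambda''=2\mc R(u)$, where
\[
\mc R(u)=\|\nabla\cdot(u\nabla\varphi)\|_{\dot H^{-s}}^2-\frac12\int|\nabla\varphi|^2\,\nabla\cdot(u\nabla\varphi).
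\]
Carrillo, Huang, Santos and V\'azquez \cite[Section 2]{CHSV} computed this remainder, with a confinement term, and left its sign open for $d\geq2$. We settle the case without confinement.

\begin{thrm}\label{th:riesz}
Let $d\geq2$ and $0<s<1$, and let $u\in L^1\cap H^k(\R^d)$ for every $k$. Then
\[
\mc R(u)\geq\frac1{18}\,\big\|(\Delta\varphi)^2-|\nabla^2\varphi|^2\big\|_{\dot H^{s-2}}^2 .
\]
Hence, along regular solutions of \eqref{eq:cv}, the energy is convex and the entropy production is nonincreasing.
\end{thrm}

So the two paths compared in \cite{Zug} do not always behave alike: these energies are convex along the flow, but not along geodesics.

Section \ref{se:heart} contains the main computations. It relies on two propositions, which are proved in section \ref{se:tech}.

\section{Main computations}\label{se:heart}

\subsection{Some words on potentials and rearrangements}

We use the following standard facts \cite{Lan,LL}. Let $f$ be bounded, with $(1+|x|^2)f\in L^1$. Then $\phi_f\in C^1\cap W^{2,q}_{\rm loc}$ for all $q<\infty$, $-\Delta\phi_f=f$, and
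\begin{equation}\label{eq:field}
\|\nabla\phi_f\|_\infty\leq C_d\|f\|_1^{1/d}\|f\|_\infty^{1-1/d}.
\end{equation}
In particular, $f=0$ almost everywhere on each level set of $\phi_f$. If $\int f=0$, then $E(f)=\frac12\int|\nabla\phi_f|^2$, so $E$ is strictly convex on densities of given mass. If $\int f=M$, symmetrizing the double integral gives the virial identity
\begin{equation}\label{eq:virial}
-\int f\,x\cdot\nabla\phi_f=\begin{cases}(d-2)E(f)&\text{if }d\geq3,\\ M^2/(4\pi)&\text{if }d=2.\end{cases}
\end{equation}

From now on, $u^*$ is the symmetric decreasing rearrangement of $u\in\mc D_M$, and $r$ is the radius function of $u^*$. Define
\[
a(m,R)=e(m,R)^2-2\lambda R\,e(m,R)-2\lambda m\,w(R).
\]
We have $\partial_Ra=2(d-1)\,e\,(\lambda R-e)/R$. So $a(m,\cdot)$ decreases up to $r_\lambda(m)=(m/\lambda\sigma)^{1/d}$ and increases afterwards, and
\begin{equation}\label{eq:min}
\min_{R\geq r(m)}a(m,R)=a(m,\tilde r(m)),\qquad\tilde r=\max(r,r_\lambda).
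\end{equation}
This minimum is at least $a(m,r_\lambda(m))$, which is bounded on $(0,M)$.

The key estimate is the following bound on the Coulomb terms.

\begin{prop}\label{pr:coulomb}
For every $u\in\mc D_M$,
\[
\mc A(u):=\int u|\nabla\phi_u|^2+2\lambda\int u\,x\cdot\nabla\phi_u-2\lambda E(u)\ \geq\ \int_0^Ma(m,\tilde r(m))\,dm.
\]
\end{prop}

The second proposition collects classical facts on the diffusion terms. Let $\mc J(u)=\int_{\{u>0\}}|\nabla U(u)|^2/u$, with the same convention as for $\mc I$. Let $p(m)\geq0$ be the value of $|\nabla U(u^*)|/u^*$ at radius $r(m)$.

\begin{prop}\label{pr:local}
Let $u,v\in\mc D_M$ with $\mc J(u)<\infty$, and let $z$ be the radius function of $v$. Then $U(u)$ and $U(u^*)$ belong to $W^{1,1}(\R^d)$, and
\begin{gather}
\mc J(u)\geq\mc J(u^*)=\int_0^Mp^2\,dm,\label{eq:ps}\\
\int\nabla U(u)\cdot\nabla\phi_u=\int uU(u)=\int_0^Mp\,e(m,r)\,dm,\qquad\int x\cdot\nabla U(u)=-d\int U(u),\label{eq:ibp}\\
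\int H(u)+d\int U(u)\leq\int H(v)+\int_0^Mp\,z\,dm.\label{eq:mccann}
\end{gather}
\end{prop}

\subsection{Proof of the entropy inequality}

\begin{proof}[Proof of inequality \eqref{eq:main}]
We may assume $\mc I(u)<\infty$. Since $\nabla\phi_u$ is bounded and $u$ has a second moment, $\mc J(u)<\infty$. Expand the square in $\mc I$ and use \eqref{eq:ibp}. The second moments cancel, and we find
\[
\mc I(u)-2\lambda\mc F(u)=\mc A(u)+\mc J(u)+2\int uU(u)-2\lambda\Big(\int H(u)+d\int U(u)\Big).
\]
By propositions \ref{pr:coulomb} and \ref{pr:local}, this is at least
\[
\int_0^M\Big(a(m,\tilde r)+p^2+2p\,e(m,r)-2\lambda pz\Big)dm-2\lambda\int H(v).
\]
Let $\bar v$ be the spherical average of $v$, whose radius function is also $z$. As $\phi_{\bar v}$ is radial, $E(v)=E(\bar v)+E(v-\bar v)\geq E(\bar v)$. By Newton's theorem,
\[
2\lambda\mc F(v)\geq2\lambda\int H(v)+\int_0^M\big(2\lambda m\,w(z)+\lambda^2z^2\big)\,dm.
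\]
Adding the two estimates and completing the square gives
\begin{equation}\label{eq:deficit}
\begin{split}
\mc I(u)-2\lambda\big(\mc F(u)-\mc F(v)\big)\geq{}&\int_0^M\big(p+e(m,\tilde r)-\lambda z\big)^2dm+2\int_0^Mp\,\big(e(m,r)-e(m,\tilde r)\big)\,dm\\
&+2\lambda\int_0^Mm\,\big(w(z)-w(\tilde r)-w'(\tilde r)(z-\tilde r)\big)\,dm.
\end{split}
\end{equation}
The second integral is nonnegative because $p\geq0$ and $\tilde r\geq r$. The third is nonnegative because $w$ is convex.
\end{proof}

\begin{proof}[Proof of the equality cases]
Let $v$ be a minimizer. It is unique by strict convexity, hence radial. Perturbing $v$ by the flow of a smooth compactly supported vector field gives $\nabla U(v)=-v(\nabla\phi_v+\lambda x)$, that is, $\mc I(v)=0$. For $u=v(\cdot-x_0)$, both sides of \eqref{eq:main} are therefore equal to $\lambda M|x_0|^2/2$.

Conversely, assume that equality holds for $u$. Then $\mc J(u)=\mc J(u^*)$, and the three integrals in \eqref{eq:deficit} vanish. Since $w$ is strictly convex,
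\[
z=\tilde r,\qquad p=\lambda\tilde r-e(m,\tilde r)=\big(\lambda r-e(m,r)\big)_+\quad\text{a.e.}
\]
We claim that $r>r_\lambda$ on $(0,M)$. The quantity $d\,e(m,r)/r$ is the average of $u^*$ on $B_{r(m)}$, so it is nonincreasing in $m$ and at least $u^*(r)$. If $r(m_0)\leq r_\lambda(m_0)$ for some $m_0$, then $p=0$ on $(0,m_0)$, and $u^*$ equals a constant $b\geq\lambda d$ near the origin. Wherever it is positive, the continuous profile $u^*(t)$ then satisfies
\[
0\leq-\partial_tH'(u^*)\leq\frac td\,(b-u^*).
\]
As $H''(b)>0$, Gr\"onwall's lemma gives $u^*\equiv b$, which is absurd.

Hence $r=z$, so that $u^*=v$, and $p>0$ almost everywhere. We now use the Brothers-Ziemer theorem \cite{BZ,CF}: if $0\leq f\in H^1(\R^d)$, $|\{f>0\}|<\infty$, $\|\nabla f\|_2=\|\nabla f^*\|_2$, and $\nabla f^*\neq0$ a.e.\ on $\{0<f^*<\sup f^*\}$, then $f$ is a translate of $f^*$. Set
\begin{equation}\label{eq:G}
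G_\eps(x)=\int_\eps^{\max(x,\eps)}\frac{U'(t)}{\sqrt t}\,dt.
\end{equation}
The P\'olya-Szeg\H o inequality applies to $G_\eps(u)$, and to $G_{\eps'}(\min(u,\eps))$ for $\eps'<\eps$. So rearrangement increases neither the part of $\mc J$ coming from $\{u>\eps\}$, nor the part coming from $\{u\leq\eps\}$. Both are therefore preserved, and $G_\eps(u)$ is a translate of $G_\eps(v)$ for every $\eps>0$. Thus $u$ is a translate of $v$.
\end{proof}

\subsection{Consequences and equivalent formulations}

\begin{proof}[Proof of corollary \ref{co:rates}]
The function $D(t)=\mc F(u_t)-\mc F(v)$ is nonincreasing, and theorem \ref{th:main} gives $(1+2\lambda(t_1-t_0))D(t_1)\leq D(t_0)$. Iterating over fine subdivisions, we get $D(t_1)\leq e^{-2\lambda(t_1-t_0)}D(t_0)$.

For the distance, we argue as Otto and Villani \cite{OV}. Since $\int_\tau^\infty\mc I(u_t)\,dt\leq D(\tau)$, Fubini's theorem gives
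\[
\int_{t_0}^\infty e^{\lambda(t-t_0)}\mc I(u_t)\,dt\leq D(t_0)+\lambda\int_{t_0}^\infty e^{\lambda(\tau-t_0)}D(\tau)\,d\tau\leq2D(t_0).
\]
The $W_2$-speed of $u_t$ is at most $\mc I(u_t)^{1/2}$ \cite[Theorem 8.3.1]{AGS}. By the Cauchy-Schwarz inequality, the length of the curve after time $t_0$ is at most $(2D(t_0)/\lambda)^{1/2}$. Its limit is $v$, because $\mc F((u_t+v)/2)\geq\mc F(v)$ implies $E(u_t-v)\leq2D(t)$.

If $H(x)=x\log x$, then $\mc I(v)=0$ says that $\log v+\phi_v+\lambda|x|^2/2$ is constant. So $D(t)=\int u_t\log(u_t/v)+E(u_t-v)$, and the Csisz\'ar-Kullback-Pinsker inequality gives the $L^1$ bound. The statement on translates follows from $\mc I(v)=0$ by direct computation.
\end{proof}

\begin{rmrk}
The planar Debye-H\"uckel equation $\partial_tn=\Delta n+\nabla\cdot(n\nabla\phi_n)$ becomes \eqref{eq:flow}, with $\lambda=1$, in the variables $x/\sqrt{1+2t}$ and $\frac12\log(1+2t)$. For every mass and at every time, the $L^1$ distance from $n$ to the self-similar solution is therefore at most $\sqrt{2MD_0/(1+2t)}$.
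\end{rmrk}

\begin{proof}[Proof of corollary \ref{co:gns}]
Take $\lambda=1$ and assume $\mc I_0(u)<\infty$. By \eqref{eq:ibp}, $\mc I_0(u)=\mc J(u)+2\int uU(u)+\int u|\nabla\phi_u|^2$, which is positive. By \eqref{eq:virial} and \eqref{eq:ibp},
\[
\mc I-2\mc F=\mc I_0-2\mc F_0-2k\quad(d=2),\qquad\mc I-2\mc F=\mc I_0-2(d-1)\mc F_0\quad(d\geq3).
\]
Theorem \ref{th:main} says that this functional is minimal exactly at the translates of $v_M$. Now let $u_\ell=\ell^du(\ell\,\cdot)$. Then $\mc I_0(u_\ell)=\ell^{2d-2}\mc I_0(u)$. Moreover $\mc F_0(u_\ell)=\mc F_0(u)+k\log\ell$ if $d=2$, and $\mc F_0(u_\ell)=\ell^{d-2}\mc F_0(u)$ if $d\geq3$.

Choose $\ell$ so that $\mc I_0(u_\ell)=\mc I_0(v_M)$. We obtain $\mc F_0(u_\ell)\leq\mc F_0(v_M)$, with equality exactly when $u_\ell$ is a translate of $v_M$. For $d\geq3$ this is \eqref{eq:gns}. For $d=2$ it is \eqref{eq:lsi}, because $\mc I(v_M)=0$ gives $\mc I_0(v_M)=-\int x\cdot(\nabla v_M+v_M\nabla\phi_{v_M})=k$.
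\end{proof}

\subsection{The second derivative along the Riesz flow}

\begin{proof}[Proof of theorem \ref{th:riesz}]
Let $P(x,y)$, $y>0$, be the Caffarelli-Silvestre extension of $\varphi$ \cite{CS}. In this proof $\nabla$ and $\Delta$ act on $x$ only, and $D$ is the gradient in $(x,y)$. There is a constant $c_s>0$ such that, with $d\nu=c_sy^{1-2s}dx\,dy$, every $f\in H^1(\nu)$ satisfies
\begin{equation}\label{eq:cs}
\int_{\R^d}u\,f(\cdot,0)=\int DP\cdot Df\,d\nu,\qquad\|f(\cdot,0)\|_{\dot H^s}^2\leq\int|Df|^2d\nu.
\end{equation}
Since $\hat u$ is bounded and $d\geq2$, Plancherel's theorem shows that for every $k$, $DP\in L^2(y^{1-2s}dy;H^k)$, and $y\mapsto\nabla P(\cdot,y)$ is bounded and continuous in $H^k$ on $[0,\infty)$. Each integral below is quartic in $DP$ and contains at most two factors with a $y$-derivative. So all of them converge, and we may integrate by parts in $x$.

For a matrix field $A$ on $\R^d$, set $\Pi A=\Delta^{-1}\sum_{i,j}\partial_i\partial_jA_{ij}$. By Plancherel's theorem $\|\Pi A\|_2\leq\|A\|_2$. Also $\Pi A=\tr A$ whenever $A$ or its transpose is the gradient of a vector field. Define
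\[
q=\tfrac12|\nabla P|^2,\qquad S=(\Delta P)^2-|\nabla^2P|^2,\qquad\tau=(\tr-\Pi)(\nabla P\otimes\nabla P).
\]
A direct computation gives $-\Delta\tau=S$.

\emph{Step 1: an inequality on each slice.} Let $\partial$ be any one of the $d+1$ partial derivatives, and set $K=(\partial P)\nabla^2P$. Then
\[
\partial(\nabla P\otimes\nabla P)=\nabla(\partial P\,\nabla P)+\nabla(\partial P\,\nabla P)^T-2K,
\]
so $\Pi K=\tr K+\frac12\partial\tau$. For fixed $y$, it follows that
\[
\int S\,(\partial P)^2dx=\|\tr K\|_2^2-\|K\|_2^2\leq\|\tr K\|_2^2-\|\Pi K\|_2^2=-\int\Delta P\,\partial P\,\partial\tau\,dx-\frac14\|\partial\tau\|_2^2.
\]
Summing over the derivatives and integrating in $y$,
\begin{equation}\label{eq:slice}
\int\big(S|DP|^2+\Delta P\,DP\cdot D\tau\big)d\nu\leq-\frac14\int|D\tau|^2d\nu.
\end{equation}

\emph{Step 2: testing the equation.} Let $\eta=\nabla\cdot(u\nabla\varphi)$, and let $\zeta$ be a linear combination of $q$ and $\tau$. Apply \eqref{eq:cs} to $f=-\nabla P\cdot\nabla\zeta$ and integrate by parts in $x$:
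\[
\int_{\R^d}\eta\,\zeta(\cdot,0)=\int Dq\cdot D\zeta\,d\nu+b(\zeta),\qquad b(\zeta):=\int\Big(\Delta P\,DP\cdot D\zeta+\frac12|DP|^2\Delta\zeta\Big)d\nu.
\]
Now $DP\cdot Dq=\frac12\nabla P\cdot\nabla|DP|^2$, and Bochner's formula reads $\Delta q=|\nabla^2P|^2+\nabla P\cdot\nabla\Delta P$. Therefore
\[
b(q)=-\frac12\int S|DP|^2d\nu,\qquad b(\tau)=\int\Big(\Delta P\,DP\cdot D\tau-\frac12S|DP|^2\Big)d\nu,
\]
and \eqref{eq:slice} says that $b(q)-\frac13b(\tau)\geq\frac1{12}\int|D\tau|^2d\nu$.

\emph{Step 3: duality.} By \eqref{eq:cs}, $\|\eta\|^2_{\dot H^{-s}}\geq2\int\eta\,\zeta(\cdot,0)-\int|D\zeta|^2d\nu$. Since $\mc R(u)=\|\eta\|^2_{\dot H^{-s}}-\int\eta\,q(\cdot,0)$, step 2 gives
\[
\mc R(u)\geq2b(\zeta)-b(q)-\int|D(\zeta-q)|^2d\nu.
\]
With $\zeta=q-\tau/6$, the right-hand side is at least $\big(\frac1{12}-\frac1{36}\big)\int|D\tau|^2d\nu\geq\frac1{18}\|\tau(\cdot,0)\|_{\dot H^s}^2$. This is the claim, since $-\Delta\tau=S$.
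\end{proof}

\section{Study of the two rearrangements}\label{se:tech}

\subsection{Study of the obstacle problem}

Let $u\geq0$ be bounded, with compact support and mass $M$. We first build nested sets such that the charge outside each set creates no field on it. This is a form of partial balayage \cite{GS}. The idea of writing a measure as a superposition of equilibrium measures of nested sets goes back to Buyarov and Rakhmanov \cite{BR}.

\begin{lemm}\label{le:obstacle}
For $0<m<M$, there exist a compact set $K_m$ and a constant $c_m$ such that, with $g_m=u\mathbf 1_{\R^d\setminus K_m}$ and $f_m=c_m-\phi_{g_m}$,
\[
\int_{K_m}u=m,\qquad f_m\geq0,\qquad K_m=\{f_m=0\}.
\]
If $m<m'$, then $f_{m'}\leq f_m$, and hence $K_m\subset K_{m'}$.
\end{lemm}

\begin{proof}
The set $\{g:0\leq g\leq u,\ \int g=M-m\}$ is convex and weakly compact in $L^2$. The energy $E$ is weakly continuous on it, because convolution with a locally integrable kernel is a compact operator on $L^2$ of a ball. Let $g_m$ be a minimizer. It also minimizes the linear form $g\mapsto\int\phi_{g_m}g$ on this set. So there is a constant $c_m$ such that $g_m=u$ a.e.\ on $\{\phi_{g_m}<c_m\}$ and $g_m=0$ a.e.\ on $\{\phi_{g_m}>c_m\}$.

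The set $\{\phi_{g_m}\geq c_m\}$ is bounded. Indeed, if $d=2$, then $\phi_{g_m}\to-\infty$ at infinity. If $d\geq3$, then $\phi_{g_m}$ is positive and tends to $0$, and $c_m>0$ since $g_m\neq0$. On the bounded open set $\{\phi_{g_m}>c_m\}$, the function $\phi_{g_m}$ is harmonic with boundary value $c_m$, so this set is empty. Thus $f_m\geq0$, and $K_m=\{f_m=0\}$ is compact. As $g_m=0$ a.e.\ on a level set of its potential, $g_m=u\mathbf 1_{\{f_m>0\}}$ and $\int_{K_m}u=m$.

Since $\Delta f_m=u\mathbf 1_{\{f_m>0\}}$, the function $f_m-f_{m'}$ is subharmonic where it is positive, for any $m$ and $m'$. By the maximum principle, it is nonpositive everywhere as soon as its limit at infinity is nonpositive. Let $m<m'$. This limit is $c_m-c_{m'}$ if $d\geq3$, and $+\infty$ if $d=2$. It must be positive, since otherwise $f_m\leq f_{m'}$, hence $K_{m'}\subset K_m$ and $m'\leq m$. Exchanging the roles of $m$ and $m'$, we conclude that $f_{m'}\leq f_m$.
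\end{proof}

We complete the family by $K_M=\R^d$, $g_M=0$, $c_M=0$ and $f_M=0$. The function $f_m$ is $C^1$ and minimal on $K_m$, so
\begin{equation}\label{eq:shield}
\nabla\phi_{g_m}=0\quad\text{on }K_m.
\end{equation}

\subsection{Estimates for one layer}

The next lemma compares a layer $\mu$ surrounding a charge $\nu$ with a spherical shell of radius $R$. Its second part uses the subharmonicity of small powers of a harmonic gradient, due to Stein and Weiss \cite{SW}. The same fact underlies the monotonicity formulas of \cite{Col,AM}.

\begin{lemm}\label{le:layer}
Let $\mu,\nu\geq0$ be bounded functions with compact support and masses $\delta,m>0$. Assume that, for some constant $\gamma$, the function $Z=\gamma-\phi_\mu$ is nonnegative, and that $\nu=0$ a.e.\ on $\{Z>0\}$. Define $R>0$ by $\gamma=\delta\,w(R)$. Then
\[
|\{Z=0\}|\leq|B_R|\qquad\text{and}\qquad\int|\nabla\phi_\nu|^2\mu\geq\delta\,e(m,R)^2.
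\]
\end{lemm}

\begin{proof}
If $d\geq3$ then $\gamma>0$, so $R$ is well defined. The set $K=\{Z=0\}$ is compact, and it has positive measure since it carries $\nu$. Write $|K|=|B_\rho|$. By the isocapacitary inequality \cite{PS}, the Newtonian (or logarithmic) capacity of $K$ is at least that of $B_\rho$. By Frostman's theorem \cite{Lan}, the equilibrium probability measure $\omega$ of $K$ therefore satisfies $\phi_\omega\leq w(\rho)$ on $\R^d$. Hence
\[
\delta\,w(R)=\int\phi_\mu\,d\omega=\int\phi_\omega\,\mu\leq\delta\,w(\rho),
\]
and $\rho\leq R$.

For the second inequality, define $\Theta$ on $(0,\infty)$ by $\Theta(e(m,t))=w(t)$. It is a positive multiple of a power with exponent $(d-2)/(d-1)$ if $d\geq3$, and a logarithm if $d=2$. In both cases $\Theta'>0$ and $t\Theta''(t)=-\Theta'(t)/(d-1)$. Let
\[
N=\sqrt{|\nabla\phi_\nu|^2+\eps},\qquad h_\eps=\Theta(N).
\]
Outside $K$, the function $\phi_\nu$ is harmonic. Its Hessian is trace-free there, so the square of each eigenvalue is at most $\frac{d-1}d|\nabla^2\phi_\nu|^2$, and so is $|\nabla N|^2$. Bochner's formula then gives
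\[
N\Delta N=|\nabla^2\phi_\nu|^2-|\nabla N|^2\geq\frac{|\nabla N|^2}{d-1},
\]
which means that $\Delta h_\eps\geq0$ outside $K$.

Let $\chi$ be smooth and convex, with $\chi=0$ on $[0,\theta]$ and $\chi(t)=t-2\theta$ for $t\geq3\theta$. Take $L$ large and $\theta$ small, so that $B_L$ contains $K$ and the support of $\mu$, and $Z>3\theta$ on $\partial B_L$. As $\chi(Z)$ vanishes near $K$, Green's formula gives
\[
0\leq\int_{B_L}\chi(Z)\Delta h_\eps=\int_{B_L}h_\eps\,\Delta\chi(Z)+\int_{\partial B_L}\big((Z-2\theta)\partial_rh_\eps-h_\eps\partial_rZ\big).
\]
Here $\Delta\chi(Z)=\chi'(Z)\mu+\chi''(Z)|\nabla Z|^2$ has integral $\int_{\partial B_L}\partial_rZ=\delta$ on $B_L$. Since $\mu=0$ a.e.\ on $K$, the first term tends to $\mu$ in $L^1$ as $\theta\to0$. The second term is nonnegative, so it tends to $0$ in $L^1(B_L)$. The function $h_\eps$ is bounded on $B_L$, and we may pass to the limit. Together with Jensen's inequality for the concave function $t\mapsto\Theta(\sqrt t)$, this yields
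\[
\int_{\partial B_L}\big(h_\eps\partial_rZ-Z\partial_rh_\eps\big)\leq\int h_\eps\,\mu\leq\delta\,\Theta\Big(\Big(\eps+\frac1\delta\int|\nabla\phi_\nu|^2\mu\Big)^{1/2}\Big).
\]
For large $L$, $\nabla\phi_\nu$ does not vanish on $\partial B_L$, and we let $\eps\to0$. Since $\mu$ and $\nu$ have compact support, on $\partial B_L$ we have
\begin{align*}
Z&=\gamma-\delta w(L)+O(L^{1-d}),&\partial_rZ&=-\delta w'(L)+O(L^{-d}),\\
h_0&=w(L)+O(L^{1-d}),&\partial_rh_0&=w'(L)+O(L^{-d}).
\end{align*}
The boundary integral thus equals $-\gamma w'(L)\sigma L^{d-1}+o(1)=\gamma+o(1)$ as $L\to\infty$. Since $\gamma=\delta\,\Theta(e(m,R))$ and $\Theta$ is increasing, the lemma follows.
\end{proof}

\subsection{Summation over layers and extension to general densities}

\begin{proof}[Proof of proposition \ref{pr:coulomb}]
Assume first that $u$ has compact support. Let $n\geq2$, $\delta=M/n$, $m_j=j\delta$ and $\nu_j=u\mathbf 1_{K_{m_j}}$, so that $\nu_n=u$. For $1\leq j<n$, set
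\[
\mu_j=\nu_{j+1}-\nu_j\geq0,\qquad\gamma_j=c_{m_j}-c_{m_{j+1}}.
\]
The function $\gamma_j-\phi_{\mu_j}=f_{m_j}-f_{m_{j+1}}$ is nonnegative and vanishes on $K_{m_j}$. So lemma \ref{le:layer} applies to $(\mu_j,\nu_j)$ and defines a radius $R_j$. By its first part, $m_j=\int_{K_{m_j}}u\leq\int_{B_{R_j}}u^*$, that is,
\begin{equation}\label{eq:order}
R_j\geq r(m_j).
\end{equation}

The layer $\mu_j$ is carried by $K_{m_{j+1}}$. On this set, \eqref{eq:shield} and \eqref{eq:field} give $\nabla\phi_u=\nabla\phi_{\nu_{j+1}}=\nabla\phi_{\nu_j}+O(\delta^{1/d})$, uniformly in $j$. All these fields are uniformly bounded. So the second part of lemma \ref{le:layer} gives, as $n\to\infty$,
\begin{equation}\label{eq:sum1}
\int u|\nabla\phi_u|^2\geq\sum_{j=1}^{n-1}\int|\nabla\phi_u|^2\mu_j\geq\delta\sum_{j=1}^{n-1}e(m_j,R_j)^2-o(1).
\end{equation}

Next, $\phi_{\mu_j}\leq\gamma_j$ implies $E(\nu_{j+1})-E(\nu_j)\leq(m_j+\delta/2)\gamma_j$. With $C=\|w_+(|\cdot|)*u\|_\infty$, we have $E(\nu_1)\leq C\delta/2$ and $\sum_j\gamma_j=c_{m_1}=\max\phi_{g_{m_1}}\leq C$. Hence
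\begin{equation}\label{eq:sum2}
E(u)\leq\delta\sum_{j=1}^{n-1}m_jw(R_j)+C\delta.
\end{equation}
Finally, $R\,e(m,R)$ equals $(d-2)mw(R)$ if $d\geq3$, and $m/(2\pi)$ if $d=2$. In both cases \eqref{eq:virial} and \eqref{eq:sum2} give
\begin{equation}\label{eq:sum3}
-\int u\,x\cdot\nabla\phi_u\leq\delta\sum_{j=1}^{n-1}R_j\,e(m_j,R_j)+o(1).
\end{equation}
Combining \eqref{eq:sum1}, \eqref{eq:sum2} and \eqref{eq:sum3}, and then using \eqref{eq:order} and \eqref{eq:min}, we get
\[
\mc A(u)\geq\delta\sum_{j=1}^{n-1}a(m_j,R_j)-o(1)\geq\delta\sum_{j=1}^{n-1}a\big(m_j,\tilde r(m_j)\big)-o(1).
\]
The function $m\mapsto a(m,\tilde r(m))$ is continuous and bounded below on $(0,M)$, so Fatou's lemma concludes this case.

For general $u\in\mc D_M$, apply the result to $u_L=u\mathbf 1_{B_L}$, of mass $M_L$. Since $u_L^*\leq u^*$, the radius function of $u_L^*$ is at least $r$ on $(0,M_L)$. By \eqref{eq:min}, $\mc A(u_L)\geq\int_0^{M_L}a(m,\tilde r)\,dm$. As $L\to\infty$, $\nabla\phi_{u_L}\to\nabla\phi_u$ uniformly by \eqref{eq:field}, and $E(u_L)\to E(u)$ by dominated convergence. So $\mc A(u_L)\to\mc A(u)$, and the proposition follows.
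\end{proof}

\subsection{The diffusion terms}

Inequality \eqref{eq:ps} is the P\'olya-Szeg\H o inequality, and \eqref{eq:mccann} is the radial case of the tangent inequality for displacement convex entropies \cite{McC,CGH}. We check that they hold with the regularity at hand.

\begin{proof}[Proof of proposition \ref{pr:local}]
By the Cauchy-Schwarz inequality, $(1+|x|)\nabla U(u)\in L^1$. The function $g=(U(u)-\eps)_+$ lies in $W^{1,1}(\R^d)$, so $d\int g=-\int x\cdot\nabla g$. Letting $\eps\to0$ shows that $U(u)\in W^{1,1}(\R^d)$ and proves the last identity in \eqref{eq:ibp}. Since $\nabla\phi_u$ and $\Delta\phi_u$ are bounded, we also have $\int\nabla U(u)\cdot\nabla\phi_u=\int uU(u)$.

With $G_\eps$ as in \eqref{eq:G}, $G_\eps(u)$ is a Lipschitz function of $U(u)$. It belongs to $H^1(\R^d)$, with gradient $\mathbf 1_{\{u>\eps\}}\nabla U(u)/\sqrt u$. The P\'olya-Szeg\H o inequality gives $G_\eps(u^*)\in H^1$ and
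\[
\int_{\{u^*>\eps\}}\frac{|\nabla U(u^*)|^2}{u^*}\leq\mc J(u).
\]
As $\eps\to0$, the functions $(U(u^*)-U(\eps))_+$ therefore converge to $U(u^*)$ in $W^{1,1}$, and \eqref{eq:ps} follows. The first paragraph now applies to $u^*\in\mc D_M$. By Newton's theorem,
\[
\int uU(u)=\int u^*U(u^*)=\int\nabla U(u^*)\cdot\nabla\phi_{u^*}=\int_0^Mp\,e(m,r)\,dm,
\]
which completes \eqref{eq:ibp}.

It remains to prove \eqref{eq:mccann}. Let $\bar v$ be the spherical average of $v$, and set $\alpha(m)=u^*(r(m))$ and $\beta(m)=\bar v(z(m))$. For almost every $m$ we have $\sigma r^{d-1}r'\alpha=\sigma z^{d-1}z'\beta=1$. The arithmetic-geometric mean inequality gives
\[
d\Big(\frac\alpha\beta\Big)^{1/d}\leq(d-1)\frac zr+\frac{z'}{r'}=\sigma\alpha\,(r^{d-1}z)'.
\]
Hypothesis \ref{hp} says that $t\mapsto t^dH(t^{-d})$ is convex. Its derivative is $-dt^{d-1}U(t^{-d})$. The tangent inequality between $\alpha^{-1/d}$ and $\beta^{-1/d}$ thus yields
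\[
\frac{H(\beta)}\beta\geq\frac{H(\alpha)}\alpha-d\,\frac{U(\alpha)}\alpha\Big(\Big(\frac\alpha\beta\Big)^{1/d}-1\Big)\geq\frac{H(\alpha)+d\,U(\alpha)}\alpha-\sigma U(\alpha)(r^{d-1}z)'.
\]
Integrating in $m$, and using Jensen's inequality on spheres,
\[
\int H(v)\geq\int H(\bar v)\geq\int H(u)+d\int U(u)-\int_0^M\sigma U(\alpha)(r^{d-1}z)'\,dm.
\]
Now $\sigma U(\alpha(m))=\int_m^Mp\,r^{1-d}$. The function $r^{d-1}z$ is nonnegative and nondecreasing, so $\int_0^m(r^{d-1}z)'\leq r(m)^{d-1}z(m)$. By Fubini's theorem, the last integral above is at most $\int_0^Mp\,z\,dm$. This proves \eqref{eq:mccann}.
\end{proof}

\end{document}
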